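\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\title[Second-order asymptotics in card guessing]{Second-order asymptotics in card guessing with partial feedback: a conjecture of Nie and two questions of Luo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A uniformly shuffled deck holds $m$ copies of each of $n$ labels. A player names a label for each card in turn and learns only whether it was right. Let $P^-_{m,n}$ and $P^+_{m,n}$ be the least and greatest expected numbers of correct guesses. Luo proved $m-P^-_{m,n}\le3m^{3/4}$ for $n\ge m$, and Nie proved $P^+_{m,n}-m\le500\sqrt m$ for $n\ge1200\sqrt m$. We show that
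\[
 m-\tfrac\pi2\sqrt m\le P^-_{m,n}\le P^+_{m,n}\le m+\sqrt3\,\pi\sqrt m
\]
for all $m$ and $n$, which answers a question of Luo and proves a conjecture of Nie. We then identify the second-order term: as $m\to\infty$, uniformly in $n\ge2$,
\[
 P^\pm_{m,n}=m\pm\kappa_n\sqrt m+o(\sqrt m).
\]
The constant $\kappa_n$ is the same for both signs. It is the value of a Gaussian control problem and converges to a limit between $0.53$ and $0.84$. We also prove that both extrema converge as $n\to\infty$ for fixed $m$, which settles the existence part of a second question of Luo. The main tool is a bound, obtained from stable polynomials, on how far one answer can move the conditional law of an unseen card.
\end{abstract}
\maketitle

\section{Introduction}
A deck with $n$ labels and $m$ cards of each label is shuffled and dealt face down. Before each card a player makes a guess, and the only reply is yes or no. A player who ignores the replies scores $m$ on average. A player who uses them can push the average up or down, and we ask by how much. Write $P^+_{m,n}$ and $P^-_{m,n}$ for the largest and smallest expected scores.

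The problem goes back to Diaconis and Graham~\cite{DG}. Optimal play is understood for $m=1$ and for $n=2$. In general the conditional law of the next card is a ratio of permanents, and greedy play is not optimal, so the extrema have to be estimated without knowing which strategies attain them.

Luo~\cite{Luo} recently proved two conjectures of Diaconis, Graham, and Spiro~\cite{DGS} by showing that
\begin{equation}\label{eq:luo}
 m-P^-_{m,n}\le3m^{3/4}\quad(n\ge m),\qquad
 P^+_{m,n}\le m\sum_{k=1}^n\frac1{k!}<(e-1)m .
\end{equation}
That paper closes with two questions. Does $P^+_{m,n}$ converge as $n\to\infty$, and if so to what~\cite[Question~5.1]{Luo}? Can $m^{3/4}$ be lowered to $\sqrt m$~\cite[Question~5.2]{Luo}? For the maximum, Nie~\cite{Nie} proved $P^+_{m,n}\le m+500\sqrt m$ when $n\ge1200\sqrt m$, and conjectured that the condition on $n$ is unnecessary.

\subsection{Main results}
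Our first result gives the order of both deviations from $m$ for every deck with at least two labels.

\begin{theorem}[Square-root bounds for all decks]\label{thm:finite}
For all $m\ge1$ and $n\ge2$,
\begin{equation}\label{eq:finite}
 \frac{\sqrt m}{11}\le m-P^-_{m,n}\le\frac\pi2\sqrt m,
 \qquad
 \frac{\sqrt m}{11}\le P^+_{m,n}-m\le\sqrt3\,\pi\sqrt m .
\end{equation}
\end{theorem}

This answers Luo's Question~5.2, without the hypothesis $n\ge m$. It also proves Nie's conjecture, with $\sqrt3\,\pi<5.45$ in place of $500$. The next theorem passes from the order of magnitude to an asymptotic formula.

\begin{theorem}[Uniform second-order asymptotics]\label{thm:second}
Let $\kappa_2,\kappa_3,\ldots,\kappa_\infty$ be the constants defined by the Gaussian games in~\eqref{eq:constants}. For both signs,
\begin{equation}\label{eq:second}
 \lim_{m\to\infty}\ \sup_{n\ge2}\
 \left|\frac{P^\pm_{m,n}-m}{\sqrt m}\mp\kappa_n\right|=0 .
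\end{equation}
Moreover, $\kappa_n\to\kappa_\infty$ and $0.53<\kappa_\infty<0.84$.
\end{theorem}

Thus $P^\pm_{m,n}=m\pm(\kappa_\infty+o(1))\sqrt m$ whenever $m$ and $n$ both tend to infinity, at any relative rate. Also $P^+_{m,n}+P^-_{m,n}=2m+o(\sqrt m)$ uniformly in $n$, so to second order the feedback helps equally in seeking and in avoiding correct guesses.

\begin{theorem}[Limits at fixed multiplicity]\label{thm:fixed}
For every $m\ge1$ we have $\lim_{n\to\infty}P^\pm_{m,n}=m\pm\lambda^\pm_m$, where $\lambda^\pm_m$ is defined by the multinomial games in~\eqref{eq:constants}. Furthermore,
\begin{equation}\label{eq:gap}
 \lim_{n\to\infty}P^+_{2,n}<3.356,\qquad
 \lim_{n\to\infty}P^+_{m,n}\le(e-1)m-0.08\lfloor m/2\rfloor .
\end{equation}
\end{theorem}

So the limit in Luo's Question~5.1 exists. It is strictly less than $(e-1)m$ for every $m\ge2$, a point also raised in~\cite[Section~5.1]{Luo}. Our descriptions of $\kappa_n$ for $n\ge3$ and of $\lambda_m^\pm$ for $m\ge2$ are variational; we do not obtain closed forms.

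\subsection{Relation to earlier estimates}
Diaconis, Graham, He, and Spiro~\cite{DGHS} proved $P^+_{m,n}\le m+O(m^{3/4}\log^{1/4}m)$ for $n$ large in terms of $m$, and Nie's theorem sharpened this. In the other direction, Diaconis, Graham, and Spiro~\cite[Theorem~1]{DGS} obtained $|P^\pm_{m,n}-m|\ge\sqrt m/40$ for $n\ge8m$. The lower bounds in~\eqref{eq:finite} use their halfway strategies, and only the analysis is ours. For $m\le57$, Luo's bound on $P^+_{m,n}$ in~\eqref{eq:luo} is numerically better than~\eqref{eq:finite}. Theorem~\ref{thm:fixed} improves it for each $m\ge2$ once $n$ is large.

To our knowledge, the second-order constant was previously known to exist only for $n=2$, where Blackwell and Hodges~\cite{BH} found $\kappa_2=\sqrt\pi/2=0.886\ldots$\,. When each card is shown after the guess, the corresponding coefficient grows like $\sqrt{\log n}$; see~\cite{DG,OS,DM}. With yes/no feedback we find instead that $\kappa_\infty<\kappa_2$.

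\subsection{Ideas of the proofs}
The arguments in~\cite{DGHS,Nie,Luo} compare the conditional success probability, from one side, with an explicit ratio. These comparisons lose too much when $n$ is small or few cards remain. We work with the conditional law of the last card itself, which is an exact martingale. The generating polynomial of the undealt cards is stable, and standard consequences of stability (see Borcea, Br\"and\'en, and Liggett~\cite{BBL}) bound the increments of this martingale for every history. As in~\cite{Nie,Luo}, the adaptively chosen coordinate is then controlled by a sum of squares over all labels.

For the limit theorems we prove a two-sided comparison: when $n$ is large, the labels behave like separate urns. A one-sided coupling with separate urns appears in~\cite{Nie}. We use the comparison to replace any strategy by one with boundedly many labels, and then by one that changes its guess only between boundedly many blocks. A local limit theorem handles the latter strategies. The upper bounds on the limiting constants come from charging a price for time, in the manner of Whittle~\cite{Whittle}. For $\kappa_\infty$ this leads to Shepp's stopping problem for the Brownian bridge~\cite{Shepp}.

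Section~\ref{sec:model} sets up the model and the limiting games, and Section~\ref{sec:finite} proves Theorem~\ref{thm:finite}. Section~\ref{sec:urns} contains the urn comparison. Theorems~\ref{thm:second} and~\ref{thm:fixed} are proved in Sections~\ref{sec:large} and~\ref{sec:fixed}.

\section{Model and strategies}\label{sec:model}
\subsection{The card game}
Let $n\ge2$ and $N=mn$. The deck $X=(X_1,\ldots,X_N)$ is uniform among the words over $[n]=\{1,\ldots,n\}$ that contain each label $m$ times. The guess in round $t$ is $G_t$, and the reply is $Y_t=\ind\{X_t=G_t\}$. Let $\mathcal F_t$ be generated by $Y_1,\ldots,Y_t$ and a random seed independent of $X$. A strategy makes $G_{t+1}$ measurable with respect to $\mathcal F_t$. Conditioning on the seed shows that deterministic strategies attain both extrema.

Put $S_t=Y_1+\cdots+Y_t$. Let $a_i(t)$, $s_i(t)$, and $f_i(t)$ count the guesses of $i$ in the first $t$ rounds, the correct ones, and the incorrect ones. Set $\xi_i(t)=s_i(t)-a_i(t)/n$.

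By a \emph{restricted deck} we mean $X$ conditioned on an event of positive probability that confines each of certain positions to a prescribed set of labels. The other positions are \emph{free}, and they are exchangeable. The seed and the replies determine the guesses, so given $\mathcal F_t$ the deck is restricted, with free positions $t+1,\ldots,N$. For $0\le t<N$ define
\[
 p_i(t)=\Pp(X_N=i\mid\mathcal F_t).
\]
The vector $p(t)$ is a martingale starting at $\bar p=(1/n,\ldots,1/n)$, and $p_i(t)\le m/(N-t)$. We write
\[
 \alpha_t=\E(Y_t\mid\mathcal F_{t-1})=p_{G_t}(t-1),\qquad \pi_t=\E Y_t .
\]

We also let the player quit at a stopping time $\tau\le N$, with \emph{gain} $S_\tau-\tau/n$. In expectation this is the same as finishing the game with uniformly random guesses. Hence
\[
 \Gamma^\pm_{m,n}:=\pm(P^\pm_{m,n}-m)=\sup\E[\pm(S_\tau-\tau/n)],
\]
where the supremum is over strategies and quitting times.

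\subsection{Games on arrays}
Let $Z=(Z_{b,i})$ be an integrable random array with $k\ge2$ rows and finitely many columns. For $b=1,\ldots,k-1$ in turn, a player either quits or picks a column $i$ and then sees and collects $Z_{b,i}$. Row $k$ is not played. Let $V(Z)$ be the supremum of the expected total. Private randomization does not change it.

For a sequence of columns $g=(g_1,\ldots,g_{k-1})$, let $\mu_g$ be the law of $(Z_{b,g_b})_{b<k}$. A deterministic strategy has expected total
\begin{equation}\label{eq:payoff}
 \sum_g\int_{D_g}\psi\,d\mu_g,\qquad |\psi(z)|\le\|z\|_1 .
\end{equation}
Here $D_g$ is the set of observation vectors $z$ on which the strategy picks $g$ (with column $1$ recorded after quitting), and $\psi(z)$ is the amount it collects. Both depend only on the strategy. In particular, suppose the columns are independent and each is exchangeable. Then we may let the $c$th visit to column $i$ reveal $Z_{c,i}$, since this changes no $\mu_g$. We call this \emph{reading from the top}.

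Three arrays will occur.
\begin{enumerate}
\item Cut the deck into $k-1$ blocks of $h=\lfloor N/k\rfloor$ cards and a final block containing the rest. For $i\le\min(n,k)$, let $H^{m,n,k}_{b,i}$ be the number of cards labelled $i$ in block $b$, minus its mean.
\item For $2\le n\le\infty$, let $Z^{n,k}$ be the centred Gaussian array with $\min(n,k)$ columns and
\[
 \Cov(Z_{b,i},Z_{b',i'})=\frac1k\Bigl(\ind\{b=b'\}-\frac1k\Bigr)\Bigl(\ind\{i=i'\}-\frac1n\Bigr).
\]
\item Let $U^{m,k}$ have $k$ independent columns. Each lists the numbers of points in $k$ equal subintervals of $[0,1]$, among $m$ independent uniform points, minus $m/k$.
\end{enumerate}
A player can guess one label throughout each block, so
\begin{equation}\label{eq:block-lower}
 V(\pm H^{m,n,k})\le\Gamma^\pm_{m,n}.
\end{equation}
The constants in the main theorems are
\begin{equation}\label{eq:constants}
 \kappa_n=\sup_{k\ge2}V(Z^{n,k}),\qquad
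 \lambda^\pm_m=\sup_{k\ge2}V(\pm U^{m,k}).
\end{equation}

\section{Square-root bounds}\label{sec:finite}
We first bound the effect of a single reply on $p(t)$. Summing these effects in two different ways gives the two upper bounds in Theorem~\ref{thm:finite}.

\subsection{Negative dependence in restricted decks}
Consider a restricted deck with $L\ge2$ free positions. Let $p$ be the law of a free card and put $\Sigma=\diag(p)-pp^{\mathsf T}$. For distinct free positions $u,u'$, define the symmetric matrix
\[
 B_{ij}=-(L-1)\Cov\bigl(\ind\{X_u=i\},\ind\{X_{u'}=j\}\bigr).
\]
If $R_i$ counts the free cards labelled $i$, exchangeability gives
\begin{equation}\label{eq:covR}
 \Cov(R)=L(\Sigma-B).
\end{equation}
We write $\preceq$ for the positive semidefinite order. The inequality $B\succeq0$ below is a case of Alexandrov's inequality for permanents. Related inequalities for the permanents of card guessing are in~\cite{CDGM}.

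\begin{lemma}\label{lem:stable}
We have $0\preceq B\preceq\Sigma$, and $\sum_j|B_{ij}|\le2p_i(1-p_i)$ for every $i$.
\end{lemma}
\begin{proof}
Let $E_1,\ldots,E_{N-L}$ be the sets of labels allowed at the restricted positions, and put
\[
 F(z)=\prod_{u=1}^{N-L}\Bigl(\sum_{i\in E_u}\partial_i\Bigr)\,(z_1\cdots z_n)^m .
\]
An allowed filling of these positions that uses label $i$ exactly $c_i$ times contributes $\prod_i m(m-1)\cdots(m-c_i+1)\,z_i^{m-c_i}$. The coefficient is proportional to the probability of the filling. Hence $F(z)/F(\ind)=\E\prod_i z_i^{R_i}$, where $\ind=(1,\ldots,1)$.

We claim that $F$ is stable, meaning that it has no zero in $\mathbb H^n$, where $\mathbb H$ is the open upper half-plane. If a polynomial $Q$ is stable, factoring it in the variable $z_i$ shows that
\begin{equation}\label{eq:im}
 \operatorname{Im}(\partial_iQ/Q)\le0\quad\text{on }\mathbb H^n .
\end{equation}
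By the open mapping theorem, $\sum_{i\in E}\partial_iQ/Q$ then has no zero in $\mathbb H^n$ or vanishes identically. Since $(z_1\cdots z_n)^m$ is stable and $F\not\equiv0$, the claim follows by induction.

For $v\in\mathbb R^n$, the real polynomial
\[
 x\longmapsto\frac{F(x\ind+v)}{F(\ind)}=\E\prod_{u\text{ free}}(x+v_{X_u})
\]
has no zero in $\mathbb H$, so all its zeros are real. Newton's inequality for its three leading coefficients reads $\E[v_{X_u}v_{X_{u'}}]\le(\E v_{X_u})^2$. Thus $B\succeq0$, and~\eqref{eq:covR} gives $B\preceq\Sigma$.

Next let $j\ne i$. By continuity,~\eqref{eq:im} holds for $F$ at $\ind+\sqrt{-1}\,\varepsilon e_j$ when $\varepsilon>0$ is small. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives
\[
 \Cov(R_i,R_j)=\partial_j(\partial_iF/F)(\ind)\le0 .
\]
Since $\sum_jR_j=L$ is constant, it follows that $\sum_{j\ne i}|\Cov(R_i,R_j)|=\Var R_i$. By~\eqref{eq:covR},
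\[
 0\le B_{ii}=p_i(1-p_i)-\frac{\Var R_i}L,\qquad
 \sum_{j\ne i}|B_{ij}|\le p_i(1-p_i)+\frac{\Var R_i}L .
\]
Adding these proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:step}
In the same restricted deck, let $Y$ indicate that a given free position holds $i$. Let $p'$ be the law of another free card conditional on $Y$. Then
\begin{equation}\label{eq:step}
 \|p'-p\|_1\le\frac{2|Y-p_i|}{L-1},\qquad
 \|p'-p\|_2^2\le\frac{2(Y-p_i)^2}{(L-1)^2},
\end{equation}
and
\begin{equation}\label{eq:chi}
 \E\sum_{j:\,p_j>0}\frac{(p'_j-p_j)^2}{p_j}\le\frac1{(L-1)^2}.
\end{equation}
\end{lemma}
\begin{proof}
If $p_i\in\{0,1\}$, then $p'=p$. Otherwise, since $Y$ takes two values, conditioning on $Y$ is linear regression on $Y$:
\[
 p'_j-p_j=-\frac{B_{ij}\,(Y-p_i)}{(L-1)\,p_i(1-p_i)} .
\]
Lemma~\ref{lem:stable} gives the first bound. The second follows because a vector $x$ with coordinate sum zero satisfies $\|x\|_2^2\le\frac12\|x\|_1^2$.

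For~\eqref{eq:chi}, discard the labels with $p_j=0$ and put $D=\diag(p)$. As $0\preceq B\preceq\Sigma\preceq D$, the eigenvalues of $D^{-1/2}BD^{-1/2}$ lie in $[0,1]$. Hence $BD^{-1}B\preceq B\preceq\Sigma$, and the $(i,i)$ entry gives $\sum_jB_{ij}^2/p_j\le p_i(1-p_i)$. Combine this with $\E(Y-p_i)^2=p_i(1-p_i)$.
\end{proof}

These increments accumulate to the quantities
\[
 \gamma_L=\Bigl(\sum_{k=L}^{N-1}k^{-2}\Bigr)^{1/2}\qquad(1\le L\le N).
\]

\begin{lemma}\label{lem:sum}
We have $\sum_{L=1}^N\gamma_L\le\frac\pi2\sqrt N$, and $\sum_{L=1}^r\gamma_L\le2\sqrt r$ for $r\le N$.
\end{lemma}
\begin{proof}
Let $g(x)=(1/x-1/N)^{1/2}$, $c=L-\frac12$, and $d=N-L$. Summing $k^{-2}\le(k-\frac12)^{-1}-(k+\frac12)^{-1}$ gives $\gamma_L^2\le d/(c(N-\frac12))$. For $0\le y<\frac12$,
\[
 g(c-y)^2g(c+y)^2=\frac{(N-c)^2-y^2}{N^2(c^2-y^2)}
 \ge\frac{d(d+1)}{N^2c^2}\ge\frac{d^2}{N(N-1)c^2}\ge\gamma_L^4 .
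\]
By the inequality of arithmetic and geometric means, $g(c-y)+g(c+y)\ge2\gamma_L$. Hence $\gamma_L\le\int_{L-1}^Lg$. Finally, $\int_0^Ng=\frac\pi2\sqrt N$ and $g(x)\le x^{-1/2}$.
\end{proof}

\subsection{Minimum expectation}
The weight $1/p_j$ in~\eqref{eq:chi} is large for the unlikely labels, which are the ones a minimizing player wants to guess.

\begin{proposition}\label{prop:min}
Every strategy satisfies $\E S_N\ge m-\frac\pi2\sqrt m$.
\end{proposition}
\begin{proof}
Let $\phi(x)=(1/n-x)_+^2$. For $x>0$ and $y\ge0$,
\[
 \phi(y)-\phi(x)-\phi'(x)(y-x)\le\frac{(y-x)^2}{nx}.
\]
For $nx\le1$ this holds because $\phi'$ is $2$-Lipschitz. For $nx>1$ the left side is $\phi(y)$, and $1/n-y\le(x-y)/(nx)$.

Apply this to each positive coordinate of the martingale $p(t)$; a zero coordinate stays zero. Before round $t$ there are $N-t+1$ free positions. So by~\eqref{eq:chi}, round $t<N$ increases $\E\sum_j\phi(p_j)$ by at most $1/(n(N-t)^2)$. Therefore
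\[
 \frac1n-\pi_{t+1}\le\Bigl(\E\sum_j\phi(p_j(t))\Bigr)^{1/2}\le\frac{\gamma_{N-t}}{\sqrt n}
 \qquad(0\le t<N).
\]
Sum over $t$ and use Lemma~\ref{lem:sum}.
\end{proof}

\subsection{Maximum expectation}
Here we use the Euclidean bound in~\eqref{eq:step}. It requires a variance estimate that holds up to the last round.

\begin{lemma}\label{lem:variance}
For every strategy and every $t\le N$, we have $\Var Y_t\le6/n$.
\end{lemma}
\begin{proof}
Since $\Var Y_t\le1/4$, assume $n\ge25$. We use the following bound from~\cite[Section~3]{DGHS}:
\begin{equation}\label{eq:dghs}
 p_j(t)\le\frac{m}{N-t+\sum_{i\ne j}f_i(t)} .
\end{equation}
To see it, take a position at which a label other than $j$ was guessed incorrectly. Swapping it with a free position that holds $j$ respects all restrictions. So it holds $j$ with conditional probability at least $p_j(t)$, and there are only $m$ copies of $j$.

Let $r=\lfloor N/2\rfloor$. For $t\le r$ we have $p_j(t)\le2/n$, and so $\pi_t\le2/n$. The number $\Phi$ of failures in the first $r$ rounds therefore stochastically dominates a binomial variable with parameters $r$ and $1-2/n$. Hence
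\[
 \E\frac1{1+\Phi}\le\frac1{(r+1)(1-2/n)}\le\frac2{m(n-2)} .
\]
Let $J$ be the first label maximizing $f_j(r)$, and let $t>r$. Then $\Pp(X_t=J)=\E p_J(r)\le2/n$. For $j\ne J$ we have $f_j(r)\le\Phi/2$, so~\eqref{eq:dghs} gives $p_j(t-1)\le2m/(1+\Phi)$. Consequently, in every round,
\[
 \pi_t\le b:=\frac2n+\frac4{n-2}=\frac6n+\frac8{n(n-2)}\le\frac12 .
\]
Since $b^2\ge36/n^2\ge8/(n(n-2))$, we get $\Var Y_t\le b-b^2\le6/n$.
\end{proof}

\begin{proposition}\label{prop:max}
For every strategy and $0\le t<N$,
\[
 \Bigl(\pi_{t+1}-\frac1n\Bigr)^2\le\E\|p(t)-\bar p\|_2^2\le\frac{12}n\,\gamma_{N-t}^2 .
\]
\end{proposition}
\begin{proof}
The first inequality holds because $|\alpha_{t+1}-1/n|\le\|p(t)-\bar p\|_2$. For the second, use the orthogonality of martingale increments,~\eqref{eq:step}, and $\E(Y_u-\alpha_u)^2\le\Var Y_u\le6/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
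Proposition~\ref{prop:min} gives $\Gamma^-_{m,n}\le\frac\pi2\sqrt m$. Proposition~\ref{prop:max} and Lemma~\ref{lem:sum} give $\Gamma^+_{m,n}\le\sqrt{12/n}\cdot\frac\pi2\sqrt N=\sqrt3\,\pi\sqrt m$.

For the lower bounds, guess $1$ for $r=\lfloor N/2\rfloor$ rounds, and put $\xi=\xi_1(r)$ and $\rho=1-1/n$. Guessing $1$ to the end gives score $m$. Guessing $2$ in all later rounds gives conditional expected score $m+\xi+\xi/(n-1)=m+\xi/\rho$. Switching exactly when $\pm\xi>0$ shows that $\Gamma^\pm_{m,n}\ge\E|\xi|/(2\rho)$.

The variable $\xi$ is centred hypergeometric, with variance
\[
 \sigma^2=\frac{r(N-r)}{N-1}\cdot\frac\rho n\ge\frac{m\rho}4 .
\]
A hypergeometric variable has the law of a sum of independent Bernoulli variables~\cite{VM}, so $\E\xi^4\le3\sigma^4+\sigma^2$. H\"older's inequality gives $\E|\xi|\ge\sigma^3(\E\xi^4)^{-1/2}\ge\sigma(3+\sigma^{-2})^{-1/2}$. Thus
\[
 \Gamma^\pm_{m,n}\ge\frac{\sqrt m}{4\sqrt{3\rho+4/m}}\ge\frac{\sqrt m}{4\sqrt7}>\frac{\sqrt m}{11}.\qedhere
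\]
\end{proof}

\section{Comparison with separate urns}\label{sec:urns}
Both limit theorems use the estimates of this section. From now on, fix $0<\delta<1/2$, assume $N\ge1/\delta$, and set $T=\lfloor(1-\delta)N\rfloor$. The letter $C$ and the constants in $O(\cdot)$ depend only on $\delta$.

The rounds after $T$ contribute little. Indeed $N-T\le2\delta N$, so Proposition~\ref{prop:max} and Lemma~\ref{lem:sum} give, for every strategy,
\begin{equation}\label{eq:tail}
 \bigl|\E(S_N-m)-\E(S_T-T/n)\bigr|\le10\sqrt{\delta m}.
\end{equation}

Up to round $T$ we have $p_i(t)\le1/(\delta n)$, and we measure the fluctuations by
\[
 \Lambda=\frac1{\sqrt m}\max_{t\le T}
 \Bigl(N\|p(t)-\bar p\|_2+\|\xi(t)\|_2+|S_t-t/n|\Bigr).
\]
Every strategy satisfies
\begin{equation}\label{eq:Lambda}
 \E\Lambda^2\le C .
\end{equation}
For the first summand this follows from Doob's inequality, Proposition~\ref{prop:max}, and $\gamma_L^2\le2/L$. For the second, write
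\[
 \xi(t)=\sum_{u\le t}(Y_u-\alpha_u)e_{G_u}+\sum_{u\le t}(\alpha_u-1/n)e_{G_u}.
\]
The first sum is a martingale with second moment at most $6m$, by Lemma~\ref{lem:variance}. The second has norm at most $N\max_{t\le T}\|p(t)-\bar p\|_2$. The same decomposition without the vectors $e_{G_u}$ handles $S_t-t/n$.

If the guesses of $i$ were tested against a deck reserved for that label, the next one would succeed with probability
\[
 q_i(t)=\frac{m-s_i(t)}{N-a_i(t)}=\frac1n-\frac{\xi_i(t)}{N-a_i(t)} .
\]
The fluctuations of $p_i(t)$ are on the scale $\sqrt m/N$. The next lemma shows that the error in replacing $p_i(t)$ by $q_i(t)$ is smaller by a factor $n$, however large $m$ is.

\begin{lemma}\label{lem:urn}
If $n\ge2/\delta$, then for every strategy, every $i$, and every $t\le T$,
\[
 |p_i(t)-q_i(t)|\le\frac{C(1+\Lambda)}n\cdot\frac{\sqrt m}N .
\]
\end{lemma}
\begin{proof}
Condition on $\mathcal F_t$, drop $t$ from the notation, and put $L=N-t\ge\delta N$. Let $x$ be a position at which $j\ne i$ was guessed incorrectly. Removing the restriction at $x$ gives a restricted deck with $L+1$ free positions. Let $\hat p$ be the law of a free card in that deck. All coordinates of $p$ and $\hat p$ are at most $1/(\delta n)\le1/2$.

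Restoring the restriction amounts to a failed guess of $j$, so~\eqref{eq:step} gives $\|p-\hat p\|_1\le2\hat p_j/L\le C/(nN)$. Hence
\[
 \Pp(X_x=i\mid\mathcal F_t)=\frac{\hat p_i}{1-\hat p_j}
 =\frac{p_i}{1-p_j}+O\Bigl(\frac1{nN}\Bigr).
\]
Each of the $m-s_i$ copies of $i$ not yet found lies at such a position or at a free one. Taking conditional expectations,
\[
 m-s_i=Lp_i+p_i\sum_{j\ne i}\frac{f_j}{1-p_j}+O(1/n).
\]
Now $f_j=a_j(1-p_j)+a_j(p_j-1/n)-\xi_j$ and $L+\sum_{j\ne i}a_j=N-a_i$. Therefore
\[
 m-s_i-(N-a_i)p_i
 =p_i\sum_{j\ne i}\Bigl(\frac{a_j(p_j-1/n)}{1-p_j}-\xi_j-\frac{p_j\xi_j}{1-p_j}\Bigr)+O(1/n).
\]
Each of the three sums on the right has absolute value at most $2\Lambda\sqrt m$. For the first use $\sum_ja_j\le N$, for the second use $\sum_{j\ne i}\xi_j=S_t-t/n-\xi_i$, and for the third use $\sum_jp_j=1$. Since $p_i\le1/(\delta n)$ and $N-a_i\ge\delta N$, the lemma follows.
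\end{proof}

\section{Large multiplicity}\label{sec:large}
We simplify an arbitrary strategy in two steps and then pass to the Gaussian limit. Numerical bounds for $\kappa_\infty$ complete the proof of Theorem~\ref{thm:second}.

\subsection{Reduction to boundedly many labels}
A strategy may try many labels briefly. We show that the replies to these brief trials can be replaced by coin tosses.

\begin{lemma}\label{lem:labels}
Let $\ell\ge2/\delta$ be an integer and let $m,n\ge\ell$. For every deterministic strategy $A$ there is a strategy $A'$ that uses only the labels $1,\ldots,\ell$, quits by round $T$, and has expected gain within $C\ell^{-1/16}\sqrt m$ of $\E_A(S_T-T/n)$.
\end{lemma}
\begin{proof}
Put $w=\lceil N/\ell\rceil\le2N/\ell$. Call a guess of $A$ \emph{early} if it is among the first $w$ guesses of its label, and \emph{late} otherwise. At most $\ell$ labels receive late guesses.

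The strategy $A'$ simulates $T$ steps of $A$ and then quits. It answers each early guess with an independent coin of success probability $1/n$, using no card. It plays each late guess on the next card of the deck, with labels renamed $1,2,\ldots$ in the order of their first late guesses.

Let $\Pp$ and $\Pp'$ be the laws on $\{0,1\}^T$ of the replies that $A$ receives in the real game and in the simulation. Let $\Lambda$ and $\Lambda'$ be the variables in~\eqref{eq:Lambda} for $A$ and $A'$, the latter continued arbitrarily after it quits. Put $\Psi(y)=\sum_{t\le T}(y_t-1/n)$. In the simulation, $\Psi$ is the gain of $A'$ plus a sum of centred coins, which has mean zero and second moment at most $m$. So $\int\Psi\,d\Pp'$ is the expected gain of $A'$, and $\Psi$ has second moment at most $Cm$ under both laws. By Cauchy--Schwarz it suffices to prove
\begin{equation}\label{eq:tv}
 d_{\mathrm{TV}}(\Pp,\Pp')\le C\ell^{-1/8}.
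\end{equation}

\emph{An intermediate law.} Given the first $t-1$ replies, let $i$ be the next guess of $A$. Let $a_i'$ and $s_i'$ count the previous late guesses of $i$ and the successes among them. Let $\Qq$ be the law whose conditional success probabilities are
\[
 \beta_t=\frac{(m-s_i')_+}{N-a_i'}\in[0,\tfrac12].
\]
For an early guess, $\beta_t=1/n$. Write $\alpha_t$ and $\alpha'_t$ for the conditional success probabilities under $\Pp$ and $\Pp'$, and set
\[
 \Theta=\frac N{\sqrt m}\max_{t\le T}|\alpha_t-\beta_t|,\qquad
 \Theta'=\frac N{\sqrt m}\max_{t\le T}|\alpha'_t-\beta_t| .
\]
In the simulation, $\alpha'_t=\beta_t$ at early guesses. At a late guess, $\alpha'_t$ and $\beta_t$ are the quantities $p$ and $q$ of Lemma~\ref{lem:urn} for the strategy $A'$. Hence $\Theta'\le C(1+\Lambda')/n$, and $\Theta'$ has mean at most $C/\ell$.

\emph{The real game.} Let $\zeta_i(t)$ be the part of $\xi_i(t)$ contributed by early guesses. Then $\beta_t=1/n-(\xi_i-\zeta_i)/(N-a_i')$, with all counts taken at time $t-1$. Since $0\le a_i-a_i'\le w$,
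\begin{equation}\label{eq:qbeta}
 |q_i-\beta_t|\le\frac{|\zeta_i|}{\delta N}+\frac{w|\xi_i|}{(\delta N)^2}.
\end{equation}
Let $M_i(t)$ be the sum of $Y_u-\alpha_u$ over the early guesses of $i$ up to round $t$. It is a martingale, and $|\zeta_i(t)-M_i(t)|\le w\Lambda\sqrt m/N\le2\Lambda\sqrt m/\ell$. Because $\alpha_u\le1/(\delta n)$, its predictable quadratic variation and increments satisfy
\[
 \langle M_i\rangle_T\le\frac{Cm}\ell,\qquad
 \sum_i\langle M_i\rangle_T\le Cm,\qquad
 \sum_i\sum_{t\le T}\E|\Delta M_i(t)|^4\le Cm .
\]
The Burkholder--Rosenthal inequality~\cite[Theorem~2.11]{HH} bounds $\E\max_{t\le T}M(t)^4$ by an absolute constant times $\E\langle M\rangle_T^2+\sum_{t\le T}\E|\Delta M(t)|^4$. Summing over the labels gives
\[
 \E\max_{i}\max_{t\le T}M_i(t)^4\le C(m^2/\ell+m)\le Cm^2/\ell .
\]
Together with~\eqref{eq:qbeta} and Lemma~\ref{lem:urn}, this yields $\E\Theta\le C\ell^{-1/4}$.

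\emph{Total variation.} We finish with a standard stopping argument; compare~\cite{KLS}. Put $d_t=(\alpha_t-\beta_t)^2/(\beta_t(1-\beta_t))$, with $d_t=\infty$ if $\beta_t=0$. This is determined by the first $t-1$ replies, and it bounds the relative entropy of the two conditional laws at step $t$.

Let $\eta=\ell^{-1/4}$. Let $\widetilde\Pp$ use $\alpha_t$ as long as $d_1+\cdots+d_t\le\eta$, and $\beta_t$ from then on. By the chain rule, its relative entropy with respect to $\Qq$ is at most $\eta$. It can be coupled to agree with $\Pp$ until the switch, so Pinsker's inequality gives
\[
 d_{\mathrm{TV}}(\Pp,\Qq)\le\Pp\Bigl(\sum_{t\le T}d_t>\eta\Bigr)+\sqrt{\eta/2}.
\]
We have $|n\beta_t-1|\le(\Lambda+\Theta)/\sqrt m$. Outside an event of probability $C/\sqrt m$, therefore, all $\beta_t$ lie in $[1/(2n),1/2]$, and then
\[
 \sum_{t\le T}d_t\le N\cdot4n\cdot\frac{m\Theta^2}{N^2}=4\Theta^2 .
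\]
Markov's inequality for $\Theta$ now gives $d_{\mathrm{TV}}(\Pp,\Qq)\le C\ell^{-1/8}$. The same argument with $\alpha_t',\Lambda',\Theta'$ gives $d_{\mathrm{TV}}(\Pp',\Qq)\le C\ell^{-1/8}$. This proves~\eqref{eq:tv}.
\end{proof}

\subsection{Reduction to blocks}
With few labels in play, replies can be gathered a block at a time and stored until they are needed.

\begin{lemma}\label{lem:blocks}
Let $k\ge(\ell+2)/\delta$ and $N\ge k^2$. If a strategy $A$ uses only labels in $[\ell]$ and quits at a time $\tau\le T$, then
\[
 \E[\pm(S_\tau-\tau/n)]\le V(\pm H^{m,n,k})+\frac{C\ell}k\sqrt m .
\]
\end{lemma}
\begin{proof}
Keep a queue of replies for each label. When $A$ guesses $i$ and the queue for $i$ is empty, guess $i$ throughout the next block and put its $h$ replies in that queue. In either case, remove the first reply from the queue and give it to $A$. Quit when $A$ does. The number of cards needed is at most
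\[
 T+\ell h\le(1-2/k)N\le(k-1)h,
\]
so the first $k-1$ blocks suffice. Given all block counts, the arrangements within the blocks are independent and uniform. A player who sees only the number of successes in a block can thus generate their order privately. So this defines a strategy for the game on $H^{m,n,k}$.

The position that answers a guess of $A$ is determined by the seed and the earlier replies given to $A$, and no position is used twice. As $X$ is exchangeable, these replies have the same law as in the ordinary game. For the same reason, given the seed and all replies passed to $A$, every other position has conditional law $p(\tau)$. At most $\ell h$ replies are left in the queues, and their positions and guessed labels are determined by the same data. Their expected contribution to the gain is therefore at most
\[
 \ell h\,\E\|p(\tau)-\bar p\|_2\le\frac\ell k\sqrt m\;\E\Lambda
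\]
in absolute value. Now apply~\eqref{eq:Lambda}.
\end{proof}

\subsection{The Gaussian limit}
For $\nu\in\{2,3,\ldots,\infty\}$, we write $n\to\nu$ to mean that $n=\nu$ if $\nu$ is finite and that $n\to\infty$ otherwise.

\begin{lemma}\label{lem:clt}
Fix $k$. If $m\to\infty$ and $n\to\nu$, then $V(\pm H^{m,n,k})/\sqrt m\to V(Z^{\nu,k})$.
\end{lemma}
\begin{proof}
Form the table $c=(c_{bi})$ of label counts in the $k$ blocks. If $\nu<\infty$, keep all $n$ columns. If $\nu=\infty$, merge the labels above $k$ into one column. The margins are fixed, and the probability of a table is proportional to $1/\prod c_{bi}!$.

Write $c=\bar c+\sqrt m\,z$ with $\bar c=\E c$, so that $z$ has zero row and column sums. Each $\bar c_{bi}$ is a row factor times a column factor, and hence $\sum z_{bi}\log\bar c_{bi}=0$. By Stirling's formula, uniformly for bounded $z$, the probability of the table is a factor independent of $z$ times
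\[
 \exp\Bigl(-\frac12\sum_{b,i}\frac m{\bar c_{bi}}z_{bi}^2+o(1)\Bigr).
\]
Here $m/\bar c_{bi}\to k$, except in the merged column, where the limit is $0$. The limiting expression is a Gaussian density up to normalization. For finite $\nu$, its covariance is $1/k$ times the orthogonal projection onto arrays with zero row and column sums. For $\nu=\infty$, the covariance of the first $k$ columns is $1/k$ times the projection onto arrays with zero column sums. In both cases the first $\min(\nu,k)$ columns have the law of $Z^{\nu,k}$. Also $z$ is tight, since $\Var c_{bi}\le m$ in each unmerged column.

Fix a column sequence $g$. Delete row $k$, and in each row $b<k$ delete one entry outside column $g_b$. The remaining entries are free integer coordinates for the table. Add to each an independent uniform variable on $(-\frac12,\frac12)$, centre, and divide by $\sqrt m$. By the local estimate, tightness, and Scheff\'e's lemma, the resulting law converges to its Gaussian limit in total variation. Hence the law $\mu_g$ of the perturbed, rescaled entries in positions $(b,g_b)$ converges in total variation to the corresponding law $\mu_g^*$ for $Z^{\nu,k}$. Second moments are bounded, so
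\[
 \int\|z\|_1\,d|\mu_g-\mu_g^*|\longrightarrow0 .
\]

The perturbation does not change the value of the game. It has mean zero, the counts can be recovered by rounding, and otherwise it acts as private randomization. There are finitely many $g$, so~\eqref{eq:payoff} converges uniformly over strategies. Finally, $-Z^{\nu,k}$ has the same law as $Z^{\nu,k}$, so both signs give the same limit.
\end{proof}

\subsection{The limiting constant and the proof of the theorem}
Let $x_*=0.8399\ldots$ be Shepp's constant. Shepp's theorem~\cite{Shepp} (see also~\cite{EW}) concerns a Brownian bridge that ends at $0$ at time $1$. From any starting point, its expected stopped value is maximized by stopping at the first time $s$ at which it is at least $x_*\sqrt{1-s}$. In particular, a bridge started at $x_*$ should be stopped at once. Applying this to $W(s)+x_*(1-s)$, where $W$ is a standard bridge from $0$ to $0$, gives
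\begin{equation}\label{eq:shepp}
 \E W(\tau)\le x_*\E\tau\qquad\text{for every stopping time }\tau\le1 .
\end{equation}

\begin{proposition}\label{prop:kappa}
We have $\frac23\sqrt{2/\pi}\le\kappa_\infty\le x_*$.
\end{proposition}
\begin{proof}
The columns of $Z^{\infty,k}$ are the increments of independent standard bridges $W_i$ over steps of length $1/k$. Reading from the top, a strategy collects $\sum_iW_i(\tau_i)$, where $k\tau_i$ is its number of visits to column $i$. Once the other bridges are fixed, $\tau_i$ is a stopping time for $W_i$. Since $\sum_i\tau_i\le1$, the upper bound follows from~\eqref{eq:shepp}.

For the lower bound, stay with a column while its running sum is negative, and otherwise move to an unused column. After $b$ steps, suppose the column to be played next has bridge $W$ and has been read up to time $a$. Put $\theta_b=-W(a)/(1-a)\ge0$. The next entry has conditional mean $\theta_b/k$. The process $-W(s)/(1-s)$ has independent centred Gaussian increments, with variance rate $(1-s)^{-2}\ge1$. Hence
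\[
 \theta_0=0,\qquad\theta_{b+1}=(\theta_b+\sigma_b\chi_{b+1})_+ ,
\]
where $\sigma_b\ge k^{-1/2}$ is known after $b$ steps and $\chi_{b+1}$ is standard normal and independent of the past.

If $f$ is convex and nondecreasing, then $\E f((x+\sigma\chi)_+)$ is convex and nondecreasing in $x$, and nondecreasing in $\sigma$. By backward induction, replacing every $\sigma_b$ by $k^{-1/2}$ cannot increase $\E\theta_b$. After this replacement, $\theta_b$ has the law of $\max_{0\le j\le b}\Xi_j$ for a random walk $\Xi$ with $N(0,1/k)$ steps. Kac's formula~\cite{Kac} states that this maximum has mean $\sum_{j=1}^b\E(\Xi_j)_+/j$. Thus
\[
 V(Z^{\infty,k})\ge\frac1k\sum_{b=1}^{k-2}\sum_{j=1}^b\frac1{\sqrt{2\pi kj}},
\]
and the right side tends to $\frac23\sqrt{2/\pi}=0.5319\ldots$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
We first show that
\begin{equation}\label{eq:sequential}
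 \Gamma^\pm_{m,n}/\sqrt m\longrightarrow\kappa_\nu
 \qquad\text{whenever }m\to\infty\text{ and }n\to\nu .
\end{equation}
By~\eqref{eq:block-lower} and Lemma~\ref{lem:clt}, the limit inferior is at least $V(Z^{\nu,k})$ for every $k$. It is therefore at least $\kappa_\nu$, which is finite by Theorem~\ref{thm:finite}.

For the other direction, stop an optimal strategy at round $T$ and use~\eqref{eq:tail}. Take $\ell\ge2/\delta$. If $\nu=\infty$, apply Lemma~\ref{lem:labels}. If $\nu<\infty$, take also $\ell\ge\nu$, so that no reduction of labels is needed. Lemmas~\ref{lem:blocks} and~\ref{lem:clt} then give
\[
 \limsup\frac{\Gamma^\pm_{m,n}}{\sqrt m}
 \le\kappa_\nu+\frac{C\ell}k+C\ell^{-1/16}+10\sqrt\delta .
\]
Let $k\to\infty$, then $\ell\to\infty$, then $\delta\to0$. This proves~\eqref{eq:sequential}.

For each finite $n$, choose $m_n\ge n$ with $|\Gamma^+_{m_n,n}/\sqrt{m_n}-\kappa_n|<1/n$. Applying~\eqref{eq:sequential} to the pairs $(m_n,n)$ shows that $\kappa_n\to\kappa_\infty$. A sequence violating~\eqref{eq:second} would have a subsequence with $n\to\nu$ for some $\nu$, contradicting~\eqref{eq:sequential}. Proposition~\ref{prop:kappa} supplies the numerical bounds.
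\end{proof}

\section{Fixed multiplicity}\label{sec:fixed}
When $m$ is fixed a single success is informative, so early replies cannot be replaced by coins. Instead we transfer the whole strategy to the array $U^{m,N}$. For~\eqref{eq:gap} we need a counterpart of~\eqref{eq:shepp} for two points.

\begin{lemma}\label{lem:two}
Let $K(s)$ count how many of two independent uniform points of $[0,1]$ lie in $[0,s]$. Let $c_*\in(3.355,3.356)$ be the real root of $c^3=3c^2+4$. Then $\E K(\tau)\le c_*\E\tau$ for every stopping time $\tau\le1$ of $K$.
\end{lemma}
\begin{proof}
Charge $c_*$ per unit time. Suppose the first point has just appeared and an interval of length $y$ remains. Waiting at most $d\le y$ for the second point has expected profit $d/y-c_*(d-d^2/(2y))$. This is convex in $d$, so it is at most $(1-c_*y/2)_+$.

Before the first point, a stopping rule is just a deadline $x$. The first point has density $2y$ at $1-y$, and it exceeds $1-y$ with probability $y^2$. Hence
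\[
 \E[K(\tau)-c_*\tau]\le\int_{1-x}^1\bigl(2y+(2y-c_*y^2)_+-c_*y^2\bigr)\,dy .
\]
The integrand is negative for $y>2/c_*$ and nonnegative otherwise, so the integral is largest at $x=0$ or $x=1$. Its values there are $0$ and $1+4/(3c_*^2)-c_*/3=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Fix $k$ and let $n\to\infty$. The blocks containing the $mk$ cards with labels in $[k]$ become independent and uniform, and $h/n\to m/k$. The counts take finitely many values, so $V(\pm H^{m,n,k})\to V(\pm U^{m,k})$. By~\eqref{eq:block-lower}, $\liminf_n\Gamma^\pm_{m,n}\ge\lambda^\pm_m$.

Conversely, let $n\ge2/\delta$ and take an optimal deterministic strategy for the deck. Run it for $T\le N-1$ steps on $U^{m,N}$, reading from the top and reporting a success when the subinterval is nonempty. After $a$ visits to a column have found $s$ points, its next count is binomial with parameters $m-s$ and $1/(N-a)$. This count has mean $q=(m-s)/(N-a)\le1/(\delta n)$, and its law is within $q^2$ of the Bernoulli law with mean $q$ in total variation.

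Couple the counts with the replies of the card game step by step. While they agree, the next step produces a disagreement with probability at most $|p_i-q_i|+q_i^2$, where $i$ is the label guessed. By Lemma~\ref{lem:urn} and~\eqref{eq:Lambda}, the expected sum of $|p_i-q_i|$ over the $T$ rounds is at most $C\sqrt m/n$. So a disagreement has probability at most $Cm/n$.

In each game the expected score is the expected sum of the conditional means, and that sum lies in $[0,m/\delta]$. The two expected scores thus differ by at most $Cm^2/n$. Both games subtract $1/n$ per step, so~\eqref{eq:tail} gives
\[
 \Gamma^\pm_{m,n}\le\lambda^\pm_m+\frac{Cm^2}n+10\sqrt{\delta m}.
\]
Letting $n\to\infty$ and then $\delta\to0$ proves the convergence.

A strategy for $U^{2,k}$ collects $\sum_i(K_i(\tau_i)-2\tau_i)$, where the $K_i$ are independent copies of $K$ and $\sum_i\tau_i\le1$. With the other columns fixed, $\tau_i$ is a stopping time for $K_i$. Lemma~\ref{lem:two} gives $2+\lambda_2^+\le c_*<3.356$.

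For general $m$ we use Luo's interleaving argument~\cite[Section~3]{Luo}, with larger components. Split the cards into $\lfloor m/2\rfloor$ decks of multiplicity $2$ and, if $m$ is odd, one of multiplicity $1$. Under a uniform shuffle, the internal orders of these decks and their interleaving are independent and uniform. Once the interleaving and all other decks are fixed, the guesses made on one component form a yes/no strategy for it. Therefore
\[
 P^+_{m,n}\le\lfloor m/2\rfloor P^+_{2,n}+(m-2\lfloor m/2\rfloor)P^+_{1,n}.
\]
Since $P^+_{1,n}=\sum_{k=1}^n1/k!<e-1$ by~\cite[Theorem~5]{DG}, and $2(e-1)-3.356>0.08$, we obtain~\eqref{eq:gap}.
\end{proof}

\section{Further questions}
The order of both deviations from $m$ is now known for every deck, and their limits exist in each asymptotic regime. What remains open is the numerical value of the constants.

\subsection{Finite decks: are two labels extremal?}
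Theorem~\ref{thm:second} shows that $\kappa_n<\kappa_2=\sqrt\pi/2$ for all large $n$. Our bounds for finite decks are weaker, partly because they replace one coordinate of $p(t)-\bar p$ by a norm of the whole vector.

\begin{question}
Is $\kappa_n$ decreasing in $n$? Does $|P^\pm_{m,n}-m|\le\frac12\sqrt{\pi m}$ hold for all $m$ and $n$?
\end{question}

\subsection{Many labels: what is the limiting constant?}
The upper bound in Proposition~\ref{prop:kappa} uses the time constraint only in expectation. The lower bound ignores the fact that the drift of a bridge becomes more volatile as the bridge is read.

\begin{question}
What is the value of $\kappa_\infty$? Can it be approached by strategies that never return to an abandoned label?
\end{question}

\end{document}
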